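\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{example}{Example}
\newtheorem{problem}{Problem}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\END}{\hfill$\vartriangleleft$}
\setlist{topsep=2pt,itemsep=0pt}

\title{Simple family graphs of real surfaces:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Lubbes' classification of the graphs formed by families
of minimal degree rational curves on a real surface. The degree of a family is
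written as a weighted sum of its multiplicities, and minimizing this sum replaces
the analysis of adjoint chains. The proof shows that the original list needs a
correction for singular surfaces. We also recover the criterion for hexagonal webs.
\end{abstract}

\tableofcontents

\section{Introduction}

The real plane is swept out by lines, the sphere by circles, and a ring torus by
four pencils of circles. In each case no covering family of rational curves has
smaller degree. A \emph{simple family} of a real surface $X\subset\P^n$ is a real
covering family of rational curves that has the least possible degree and forms a
complete linear series (see Definition~\ref{def:fam}).

Lubbes \cite{webs} records how these families meet in the
\emph{simple family graph} $\CG(X)$:
\begin{itemize}
\item The vertices are the simple families, labeled by their dimensions.
\item If general members of two families meet in $i\geq2$ smooth points of $X$,
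then the two vertices are joined by an edge labeled $i$.
\end{itemize}
His main result \cite[Theorem~1]{webs} lists the possible graphs. Its proof
imports the classification of minimal families from \cite{min}, uses computed
tables of divisor classes, and then follows the families backwards through a chain
of adjoint surfaces. This suggests the following problem.

\begin{problem}
\emph{Read off $\CG(X)$ directly from the class of a hyperplane section.}
\end{problem}

For integers $m\geq2$ and $0\leq r\leq m$ with $m+r\geq3$, put
\[
\Lambda_{m,r}:=\bigl\{\{i,j\}\mid 1\leq i<j\leq m\bigr\}\cup
\bigl\{\{i,m+i\}\mid 1\leq i\leq r\bigr\}.
\]
For non-empty graphs $G$ and $H$, we obtain $G\diamond H$ from their disjoint
union by adding all edges between $G$ and $H$, each with label $2$.

\begin{theorem}\label{thm:main}
The simple family graph of a real surface $X\subset\P^n$ is empty or of one of the
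following types. Vertex labels are $1$ unless specified.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The simple family graph of a real weak del Pezzo surface, whose vertices are
the real conic classes of that surface.
\item One vertex, labeled $3$.
\item One vertex, labeled $2$.
\item An edgeless graph.
\item A complete graph with all edges labeled $2$.
\item The complete graph on $\Lambda_{m,r}$ with the edge $\{A,A'\}$ labeled
$4-2|A\cap A'|$.
\item The graph on $\Lambda_{m,r}$ whose edges join disjoint pairs and are
labeled $2$.
\item $\textup{(d)}\diamond\textup{(e)}$.
\item $\textup{(d)}\diamond\textup{(f)}$.
\item $\textup{(e)}\diamond\textup{(g)}$.
\item $\textup{(c)}\diamond\textup{(e)}$.
\item $\textup{(c)}\diamond\textup{(f)}$, possibly after deleting vertices
labeled $1$.
\end{enumerate}
If the minimal resolution of $X$ contracts no $(-2)$-curve, for instance if $X$ is
smooth, then one can take $r=0$.
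\end{theorem}

This statement differs from \cite[Theorem~1]{webs} in two respects.
\begin{itemize}
\item The list in \cite{webs} has $r=0$ throughout. \emph{In that form it does not
hold for all singular surfaces}: Example~\ref{exm:counter} has a graph of type (g)
with $r=1$ that is not on it. Since $\Lambda_{m,r}\subseteq\Lambda_{m+r,0}$,
Theorem~\ref{thm:main} proves the original list for every $X$ once the deletion of
vertices allowed in (l) is also allowed in (f), (g), (i) and (j). It moreover
specifies which vertices are deleted.
\item In \cite{webs}, item (a) also points to a table of the N\'eron--Severi
lattices of all real weak del Pezzo surfaces. That table is a separate computer
enumeration \cite[Theorem~2]{webs}. It applies to the surface in (a), and we
neither use nor reprove it.
\end{itemize}

The proof rests on one formula. Let $k$ be the canonical class of the minimal
resolution, and scale the hyperplane class $h$ so that $k+h$ lies on the boundary
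of the pseudoeffective cone. Unless this boundary class singles out a ruling, a
family with class $c$ has degree
\[
h\cdot c=-k\cdot c+\sum_p w_p\,b_p ,
\]
where $-k\cdot c\geq2$, the $b_p$ are the multiplicities of the family at certain
points, and the weights satisfy $0\leq w_p<1$. Degree $2$ gives type (a).
Otherwise the points lie on the plane or on the sphere. There we compare $c$ with
a pencil of lines or conics through some of its own base points, and find that
$c$ equals this pencil whenever it has enough base points. The graph is then
determined by the lightest points.

Several ingredients are known. The scaling factor is the Fujita invariant, the
inverse of Schicho's \emph{level}, and Schicho intersects with the boundary class
to bound degrees of parametrizations \cite{sch}. For the reduction to a ruling or
a weak del Pezzo surface see \cite{sch,lt}, and for its use on minimal families
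see \cite{ls,min}; we include a proof. The list of classes in
Lemma~\ref{lem:classes} is due to Lubbes \cite{min}, who also describes the family
of tangent lines in the proof of Proposition~\ref{prp:three}. What we add is the
comparison argument of \S\ref{sec:weights}, which needs neither an induction along
adjoints nor tables, and the treatment of infinitely near points. No result of
\cite{webs} or \cite{min} is assumed.

The second subject of \cite{webs} is a criterion for hexagonal webs, which extends
a result of Pottmann, Shi and Skopenkov on Darboux cyclides \cite{pss}. It too has
a proof without a case analysis of surfaces.

\begin{theorem}[{\cite[Theorem~3]{webs}}]\label{thm:hex}
Three pairwise non-adjacent vertices of $\CG(X)$ are pencils, and together they
form a hexagonal web.
\end{theorem}

\section{Preliminaries}

A \emph{real surface} is an irreducible complex projective surface with an
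antiholomorphic involution $\sigma$. Individual points and curves are complex, and
an object is \emph{real} if it is compatible with $\sigma$. We write
$\Sp\subset\P^3$ for the quadric whose real points form the unit sphere. It is the
unique real form of $\P^1\times\P^1$ on which $\sigma$ exchanges the rulings.

Throughout, $Y\to X$ is the minimal resolution, $k$ is the canonical class of $Y$,
and $h$ is the pullback of the hyperplane class. Classes are taken up to numerical
equivalence. The class $h$ is nef and big, and it is positive on all
$(-1)$-curves. We may replace $h$ by a positive real multiple, and we still call
$h\cdot c$ the \emph{degree} of $c$. A smooth surface is \emph{weak del Pezzo} if
its anticanonical class is nef and big. As in \cite{webs}, we use the same name
for its pluri-anticanonical images.

\begin{definition}[{compare \cite[Definition~3]{webs}}]\label{def:fam}
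Consider real families of curves that cover $X$ and whose general member is
irreducible and rational. The class on $Y$ of the strict transform of a general
member is called a \emph{covering class}. Let $\nu$ be the least degree of a
covering class. Such a family is \emph{simple} if it has degree $\nu$ and is a
complete linear series on $Y$. The set of classes of simple families is denoted
by $G(X)$.
\END
\end{definition}

A \emph{conic class} is the class of a smooth rational curve with
self-intersection $0$. Such a curve is a fiber of a morphism onto a curve
\cite[Proposition~V.4.3]{bhpv}. Thus a real conic class is a covering class, and
on a rational surface its fibers form a complete pencil.

\begin{notation}
The \emph{points} of a birational morphism $Y\to Z$ of smooth surfaces are the
centers of its blowups. A point is either \emph{proper}, meaning that it lies on
$Z$, or it lies in the first infinitesimal neighborhood of a unique point, its
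\emph{parent}. In the latter case it is a \emph{child} of that point. Let $e_p$ be
the total transform of the exceptional curve of $p$, and put
$e_T:=\sum_{p\in T}e_p$. If $T$ is a set of children of $p$, then $e_p-e_T$ is
effective.
\END
\end{notation}

Besides Riemann--Roch, adjunction, Bertini's theorems, the Hodge index theorem and
the basic geometry of del Pezzo surfaces \cite[Chapter~8]{dol}, we use three
standard results on smooth projective surfaces.
\begin{itemize}[leftmargin=14mm]
\item[(DF)] If irreducible rational curves of class $c$ form a $d$-dimensional
family that covers the surface, then $d\leq-k\cdot c-1$. This is the deformation
theory of free curves \cite[II.1.7 and II.3.11]{kol}.
\item[(CT)] For $A$ ample and $\epsilon>0$, the closed cone of curves is generated
by its part on which $k+\epsilon A\geq0$ and by finitely many irreducible curves
$C$ with $k\cdot C<0$ \cite[Theorem~1.24]{km}.
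\item[(MM)] A real surface that is rational over $\C$ has a real birational
morphism onto a real conic bundle, or onto a smooth del Pezzo surface whose real
classes form a group of rank one \cite[Theorem~1]{isk}.
\end{itemize}

\begin{lemma}\label{lem:cover}
A covering class $c$ is nef and satisfies $-k\cdot c\geq2$. If $Y$ is rational
over $\C$ and $c\in G(X)$, then the general member of $|c|$ is smooth,
$c^2=-k\cdot c-2$ and $\dim|c|=-k\cdot c-1$.
\end{lemma}

\begin{proof}
An irreducible curve that moves is nef, and (DF) applies with $d\geq1$. For the
second assertion, (DF) and Riemann--Roch give
\[
-k\cdot c-1\geq\dim|c|\geq\tfrac12(c^2-k\cdot c)=p_a(c)-k\cdot c-1 .
\]
Hence $p_a(c)=0$ and equality holds throughout.
\end{proof}

\section{Divisor classes and the degree formula}

In this section we assume that a covering class exists, since otherwise $\CG(X)$
is empty.

\begin{proposition}\label{prp:formula}
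After rescaling $h$, there is a real birational morphism $\pi\colon Y\to Z$ onto a
smooth surface such that
\begin{equation}\label{eq:h}
h=-k+P+\sum_p w_p\,e_p,\qquad 0<w_p<1 .
\end{equation}
Here $p$ runs over the points of $\pi$, and $P=\pi^*(k_Z+\pi_*h)$ is zero or a
positive multiple of a real conic class.
\end{proposition}

\begin{proof}
The class $h$ is big, and $k$ is not pseudoeffective by Lemma~\ref{lem:cover}. We
can therefore rescale $h$ so that $D:=k+h$ is pseudoeffective but not big.

Suppose that $D\cdot C<0$ for an irreducible curve $C$. Then $C^2<0$ and
$k\cdot C<0$, so $C$ is a $(-1)$-curve. Its conjugate is equal to $C$ or disjoint
from $C$, since otherwise $C+\sigma C$ would be nef with
$D\cdot(C+\sigma C)<0$. Thus $C\cup\sigma C$ has a real contraction. The class $D$
is the pullback of its image plus the contracted curves with coefficient
$-D\cdot C>0$. The image of $h$ is nef and big, and the image of $D$ is
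pseudoeffective and not big. Repeating this step, we reach a surface $Z$ on which
$D_Z:=k_Z+\pi_*h$ is nef with $D_Z^2=0$, and \eqref{eq:h} holds with $w_p>0$.
Since $e_p$ contains a $(-1)$-curve, we have $1-w_p=h\cdot e_p>0$.

Suppose that $D_Z\neq0$. Then $k_Z\cdot D_Z=-\pi_*h\cdot D_Z<0$ by the Hodge index
theorem. Working over $\C$, contract $(-1)$-curves orthogonal to $D_Z$ until none
is left. Then $D_Z$ is the pullback of a nef class $D'$ on a surface $Z'$, with
$D'^2=0$ and $k_{Z'}\cdot D'<0$. Decompose $D'$ by (CT), with $\epsilon$ so small
that $(k_{Z'}+\epsilon A)\cdot D'<0$. Some curve $C$ with $k_{Z'}\cdot C<0$ has a
positive coefficient, and $D'^2=0$ forces $D'\cdot C=0$. As $C$ is not a
$(-1)$-curve, we have $C^2\geq0$, so $C$ is proportional to $D'$ by the Hodge
index theorem. Hence $C^2=0$, and $C$ is smooth and rational by adjunction. Its
pullback to $Y$ is a conic class proportional to $P$, and it is real because $P$
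is real.
\end{proof}

For a covering class $c$ we put $b_p:=c\cdot e_p\geq0$ and obtain the
\emph{degree formula}
\begin{equation}\label{eq:deg}
h\cdot c=-k\cdot c+P\cdot c+\sum_p w_p\,b_p\;\geq\;2 .
\end{equation}

\begin{proposition}\label{prp:three}
If $G(X)\neq\emptyset$, then $\CG(X)$ is a single vertex labeled $1$, or it is of
type \textup{(a)}, or there is a real birational morphism $Y\to W$ such that
\begin{equation}\label{eq:star}
W\in\{\P^2,\Sp\},\qquad h=-k+\sum_p w_p\,e_p,\qquad 0\leq w_p<1,\qquad \nu>2 ,
\end{equation}
where $p$ runs over the points of $Y\to W$.
\end{proposition}

\begin{proof}
Suppose that $P$ is a positive multiple of a real conic class $f$. Then
$h\cdot f=2$, so $\nu=2$. By \eqref{eq:deg} every $c\in G(X)$ has $f\cdot c=0$.
Its members are therefore the fibers of class $f$, and we get a single vertex
labeled $1$.

From now on $P=0$, so $-k_Z=\pi_*h$ is nef and big. Thus $Z$ is weak del Pezzo,
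and in particular rational over $\C$. Every real conic class of $Z$ pulls back to
a complete pencil of degree $2$.

Suppose that $\nu=2$. By \eqref{eq:deg} every $c\in G(X)$ has $-k\cdot c=2$ and
all $b_p=0$. By Lemma~\ref{lem:cover} its general member is a smooth rational
curve of self-intersection $0$, and this curve misses the exceptional locus of
$\pi$. So $G(X)$ consists exactly of the pullbacks of the real conic classes of
$Z$. The same argument applies to a pluri-anticanonical image of $Z$, which hence
has the same graph. This is type (a).

Suppose that $\nu>2$. Then $Z$ has no real conic class, so (MM) gives a morphism
$Z\to W$ onto a del Pezzo surface whose real classes have rank one. We give weight
$0$ to the points of $Z\to W$. If $W$ has no $(-1)$-curve, then it is a real form
of $\P^2$ or $\P^1\times\P^1$, hence $\P^2$ or $\Sp$, and \eqref{eq:star} holds.

It remains to exclude that $W$ contains a $(-1)$-curve $C$. In that case $k_W$ is
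primitive, so it generates the real classes. Thus $k_W^2$ divides
$-k_W\cdot(C+\sigma C)=2$.
\begin{itemize}
\item If $k_W^2=2$, then $|-k_W|$ is a real double cover of the plane, branched
along a smooth quartic. The preimages of the tangent lines of the quartic form a
real covering family. Its general member is an irreducible nodal rational curve
that avoids the points of $Y\to W$. By \eqref{eq:deg} the family has degree
$2<\nu$, a contradiction.
\item If $k_W^2=1$, write a class $c\in G(X)$ as $-a\,k_W-\sum b_p\,e_p$ and put
$b:=\sum b_p$. Then $a-b=-k\cdot c\geq2$, and hence
$c^2\geq a^2-b^2\geq a-b=-k\cdot c$. This contradicts Lemma~\ref{lem:cover}.
\qedhere
\end{itemize}
\end{proof}

\section{Simple family graphs via weights}\label{sec:weights}

In this section we prove Theorem~\ref{thm:main}. In the three lemmas below we
assume \eqref{eq:star}, so that \eqref{eq:deg} holds with $P=0$.

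Let $\ell$ be the pullback of the class of a line in $\P^2$ or of a plane section
of $\Sp$. It is a covering class of degree $3$ or $4$, respectively. For a proper
real point $p$ of $\Sp$, the circles through $p$ give the covering class
$\ell-e_p$ of degree $3+w_p$. Conjugate points have equal weights, and we write
$w(T):=\sum_{p\in T}w_p$.

\begin{definition}
We divide the orbits of $\sigma$ on the points of $Y\to W$ into two kinds:
\[
\begin{array}{c|cc}
W & \text{\emph{whole orbit}} & \text{\emph{half orbit}}\\ \hline
\P^2 & \text{a real point} & \text{two conjugate points}\\
\Sp & \text{two conjugate points} & \text{a real point}
\end{array}
\]
A \emph{block} is a whole orbit, or the union of two distinct half orbits. A block
of the second kind is called a \emph{pair}. A block is \emph{closed} if it
contains the parent of each of its non-proper points. For a block $B$ we put
\[
f_B:=\ell-e_B\ \text{ if }|B|\leq2,\qquad f_B:=2\ell-e_B\ \text{ if }|B|=4 .
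\]
This class is real, with $f_B^2=0$, $-k\cdot f_B=2$ and $h\cdot f_B=2+w(B)$.
\END
\end{definition}

Notice that a $\sigma$-invariant set of points that contains no block is empty or
a single half orbit.

\begin{lemma}\label{lem:bound}
Every block $B$ satisfies $\nu\leq2+w(B)$.
\end{lemma}

\begin{proof}
Since $\ell\cdot(k-f_B)<0$, we have $h^2(f_B)=0$, and Riemann--Roch gives
$h^0(f_B)\geq2$. By Bertini's theorem, a general member of the moving part of
$|f_B|$ is a sum of irreducible moving curves of one class $c$. This class is
real, because the moving part is real. Its image in $W$ is non-zero and at most
the image of $f_B$, so these curves are strict transforms of lines or conics.
Thus $c$ is a covering class, and $\nu\leq h\cdot c\leq h\cdot f_B$ as $h$ is nef.
\end{proof}

\begin{lemma}\label{lem:classes}
If $c\in G(X)$, then $c=f_B$ for a block $B$, or $c=\ell$, or $W=\Sp$ and
$c=\ell-e_p$ for a proper real point $p$.
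\end{lemma}

\begin{proof}
The set $T:=\{p\mid b_p>0\}$ is $\sigma$-invariant. Suppose first that it contains
a block $B$. By the degree formula and Lemma~\ref{lem:bound},
\[
\nu=-k\cdot c+\sum_p w_p\,b_p\;\geq\;2+w(B)\;\geq\;\nu .
\]
Hence $-k\cdot c=2$, and $c\cdot e_p=f_B\cdot e_p$ whenever $w_p>0$. Let $O$ be
the set of points of weight $0$. It contains no block because $\nu>2$, so it is
empty or a half orbit. Thus $c-f_B$ is an integral combination of $\ell$ and $e_O$
that is orthogonal to $k$. If $O$ is empty, then $c=f_B$. Otherwise $c=f_B+t\,u$
with $t\in\Z$, where $u=2\ell-3e_O$ for $\P^2$ and $u=\ell-4e_O$ for $\Sp$. In
both cases $u^2=-14$ and $|u\cdot f_B|\leq4$. Lemma~\ref{lem:cover} gives
$0=c^2=2t\,(u\cdot f_B-7t)$, so $t=0$ and again $c=f_B$.

If $T$ is empty, then $c$ is a multiple of $\ell$, and $c=\ell$ by minimality.

Finally, suppose that $T$ is a half orbit, so that $c=a\ell-b\,e_T$ with $b\geq1$.
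The points of $T$ are proper, since $b_p\geq b_q$ when $q$ is a child of $p$. On
$\P^2$, the line through $T$ shows that $a\geq2b$. Then
$h\cdot c\geq3a-2b\geq4>h\cdot\ell$, which is impossible. On $\Sp$, a complex line
through $T=\{p\}$ shows that $a\geq b$. Then $c=b(\ell-e_p)+(a-b)\ell$ is a sum of
$a$ covering classes, so $a=b=1$.
\end{proof}

\begin{lemma}\label{lem:closed}
Suppose that $\ell\notin G(X)$ and let $B$ be a block. Then $f_B\in G(X)$ if and
only if $B$ is closed and $w(B)=\nu-2$.
\end{lemma}

\begin{proof}
The condition on $w(B)$ says that $h\cdot f_B=\nu$. If $B$ contains $q$ but not
its parent $p$, then $f_B\cdot(e_p-e_q)=-1$, so $f_B$ is not nef. It remains to
show that $f_B$ is a conic class if $B$ is closed and $w(B)=\nu-2$.

On $\Sp$, the block spans a real secant or tangent line. This line does not lie
in $\Sp$, and the planes through it cut out the required pencil. For a real point
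of $\P^2$ we take the lines through that point.

Let $|B|=4$. Since $\ell\notin G(X)$, we have $\nu<3$ and thus
$h\cdot(\ell-e_B)=w(B)-1<0$. So no line passes through all of $B$. A line through
three points of $B$ would share two of them with its conjugate, so it would be
real and pass through all four. Hence no three points of $B$ are collinear. The
conics through $B$ therefore form a pencil with smooth general member and no
further base points.
\end{proof}

Before proving Theorem~\ref{thm:main} we apply the lemmas to two examples.

\begin{example}
The surface in \cite[Example~4]{webs} has hyperplane class
\[
9\ell-3(e_1+e_2)-2(e_3+e_4)-2(e_5+e_6)-e_7-e_8-e_9
\]
over $\P^2$, where the brackets enclose conjugate points. After dividing by $3$ we
find three half orbits of weights $0,\frac23,\frac23$ and three whole orbits of
weight $\frac23$. The lightest blocks are the three whole orbits and the two pairs
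that contain the first half orbit. If all points are proper, then these five
blocks form the graph, which has type (h).
\END
\end{example}

\begin{example}[the parameter $r$ is needed]\label{exm:counter}
Let $Y$ be the blowup of $\Sp$ in $m\geq2$ proper real points $p_1,\dots,p_m$ and
in one real child $q_i$ of $p_i$ for each $i\leq r$. The class
\[
h_0:=\ell+\sum_{i\leq r}(\ell-e_{p_i}-e_{q_i})+\sum_{i>r}(\ell-e_{p_i})
\]
is a sum of base point free classes, one of which is $\ell$. It therefore defines
a real birational morphism onto a surface $X\subset\P^n$. A contracted curve is
orthogonal to $\ell$, so the contracted curves are exactly the $(-2)$-curves
$e_{p_i}-e_{q_i}$. Hence $Y\to X$ is the minimal resolution.

For $h:=\frac{2}{m+1}h_0$, all points have weight $w=\frac{m-1}{m+1}$. A covering
class with two non-zero multiplicities has degree at least $2+2w$. Any other
covering class is a sum of classes $\ell$ and $\ell-e_p$, as in the proof of
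Lemma~\ref{lem:classes}, and has degree at least $3+w>2+2w$. Since the pencil
$\ell-e_{p_1}-e_{p_2}$ has degree $2+2w$, we get $\nu=2+2w$, and \eqref{eq:star}
holds. By Lemmas~\ref{lem:classes} and~\ref{lem:closed}, the simple families
correspond to the pairs $\{p_i,p_j\}$ and $\{p_i,q_i\}$. Thus every graph of
type (g) occurs.

Now take $(m,r)=(67,1)$. We check that $\CG(X)$ is of none of the types (a)--(l)
with $r=0$.
\begin{itemize}
\item It has $2212$ vertices, whereas a weak del Pezzo surface has at most $2160$
conic classes. Indeed, its lattice embeds in the lattice with $k^2=1$, where
$f\mapsto f+2k$ sends conic classes to the $2160$ vectors of square $-4$ in $E_8$.
This excludes (a).
\item It has edges and all vertex labels are $1$. This excludes (b), (c), (d), (k)
and (l).
\item Its complement is connected. This excludes (e), (f), (h), (i) and (j).
\item It is not regular, as $\{p_1,q_1\}$ has $66$ non-neighbors and $\{p_2,p_3\}$
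has $130$. This excludes (g) with $r=0$.
\end{itemize}
The discrepancy arises in \cite[Lemma~11b]{webs}, which counts
$\ell-e_{q_1}-e_{p_2}$ as the class of a family although it has the fixed
component $e_{p_1}-e_{q_1}$.
\END
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prp:three} and Lemmas~\ref{lem:cover} and~\ref{lem:classes},
every element of $G(X)$ is a conic class, $\ell$ or $\ell-e_p$. These classes are
base point free, so edge labels are intersection numbers on $Y$.

By Proposition~\ref{prp:three} we may assume \eqref{eq:star}. The vertex $c$ has
label $-k\cdot c-1$. Regarding pairs as $2$-element sets $A,A'$ of half orbits, we
have the following products $f_B\cdot f_{B'}$ for distinct blocks:
\begin{equation}\label{eq:table}
\begin{array}{c|ccc}
W & \text{two whole orbits} & \text{whole orbit and pair} & \text{two pairs}\\ \hline
\P^2 & 1 & 2 & 4-2|A\cap A'|\\
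\Sp & 2 & 2 & 2-|A\cap A'|
\end{array}
\end{equation}

Suppose first that some vertex is not of the form $f_B$. By
Lemma~\ref{lem:classes} there are three possibilities. In each we use
Lemma~\ref{lem:bound} and the fact that all weights are less than $1$.
\begin{itemize}
\item $W=\P^2$ and $\ell\in G(X)$. Then $\nu=3$, so there is no whole orbit. All
other vertices are pairs, and $\ell\cdot f_B=2$ for these. The type is (c) or (l),
and we can take $r=0$.
\item $W=\Sp$ and $\ell-e_p\in G(X)$. Then $\nu=3+w_p$, so $p$ is the only real
point. All other vertices are whole orbits, and $(\ell-e_p)\cdot f_B=2$ for these.
The type is (c) or (k).
\item $W=\Sp$ and $\ell\in G(X)$. Then $\nu=4$, so there is no whole orbit. There
is no proper real point either, as $3+w_p<4$. Thus $Y=\Sp$ and the type is (b).
\end{itemize}

In the remaining case, Lemma~\ref{lem:closed} identifies the vertices with the
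closed blocks of weight $\nu-2$. Let $V_1$ be the set of whole orbits among them
and $V_2$ the set of pairs. We call $V_2$ a \emph{star} if all its pairs have a
half orbit in common.

\emph{Claim: if $V_2\neq\emptyset$, then $V_2$ is a star or a copy of some
$\Lambda_{m,r}$.}

By Lemma~\ref{lem:bound}, $\nu-2$ is the least weight of any pair, closed or not.
If one half orbit is strictly lighter than all others, then it belongs to every
pair of least weight, and $V_2$ is a star. Otherwise at least two half orbits have
the least weight. Call these \emph{light}, so that $V_2$ is the set of all closed
pairs of light half orbits. A pair is closed exactly when both halves are proper,
or one is proper and the other consists of children of its points. A point $p$
cannot have two children $q,q'$ of its own weight, since the effective class
$e_p-e_q-e_{q'}$ would have degree $w_p-1<0$. Suppose that there are $m$ proper
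light half orbits, of which $r$ have a light child. If $m=1$ or $(m,r)=(2,0)$,
then $V_2$ is a single pair and hence a star. Otherwise $V_2$ is a copy of
$\Lambda_{m,r}$. This proves the claim.

We now read off the type from \eqref{eq:table}:
\[
\begin{array}{c|ccccc}
W & V_1\text{ only} & \text{star only} & \Lambda_{m,r}\text{ only}
& V_1\text{ and star} & V_1\text{ and }\Lambda_{m,r}\\ \hline
\P^2 & \text{(d)} & \text{(e)} & \text{(f)} & \text{(h)} & \text{(i)}\\
\Sp & \text{(e)} & \text{(d)} & \text{(g)} & \text{(h)} & \text{(j)}
\end{array}
\]

Finally, if $r>0$, then some point $p$ has a child $q$ of the same weight, so
$h\cdot(e_p-e_q)=0$. The components of $e_p-e_q$ are thus smooth rational curves
contracted by $Y\to X$, and they have self-intersection at most $-2$. Since
$k\cdot(e_p-e_q)=0$, they are $(-2)$-curves.
\end{proof}

\section{A criterion for hexagonal webs}

Three pencils form a \emph{hexagonal web} if the following figure closes. Draw the
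three curves through a general point $o$, and start at a general point on one of
them. Move to the second curve along a member of the third pencil, and continue
cyclically. After six steps one must be back at the start. The standard example is
given by the level curves of $x$, $y$ and $x+y$ (see \cite[Theorem~1.2.4]{pp}),
and we reduce to this example and its multiplicative form.

\begin{proof}[Proof of Theorem~\ref{thm:hex}]
By Theorem~\ref{thm:main}, a vertex with label greater than $1$ is adjacent to all
other vertices. So the three vertices are conic classes, and their pairwise
products are $1$. As there is more than one vertex, $Y$ is rational over $\C$ by
the proof of Proposition~\ref{prp:three}. Let $x,y,z\colon Y\to\P^1$ be the three
complex fibrations.

Any two of them define a birational morphism to $\P^1\times\P^1$. Hence the image
of $(x,y,z)$ is an irreducible surface of tridegree $(1,1,1)$, with an equation
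\[
(x,1)\,(zM-N)\,(y,1)^\top=0
\]
for $2\times2$ matrices $M$ and $N$. A general fiber of $z$ maps isomorphically to
$\P^1$ under both $x$ and $y$, so a general matrix of this pencil is invertible.
After M\"obius transformations of $x$, $y$ and $z$ we may assume that $M$ is the
identity and that $N$ is in Jordan form. By irreducibility $N$ is not scalar, so
we may further assume that $N$ is
$\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$ or
$\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. The equation becomes
$z/(1-z)=xy$ or $1/z=1/x+y$.

Thus in suitable coordinates $z=x+y$, where $+$ is the group law of $\C^*$ or of
$\C$. After translating $o$ to $(0,0)$, the construction gives the closed hexagon
\[
(t,0),\quad(0,t),\quad(-t,t),\quad(-t,0),\quad(0,-t),\quad(t,-t).
\qedhere
\]
\end{proof}

If $o$ and the starting point are real, then every further vertex is the unique
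intersection point of two real curves, and so it is real. Hence, when the real
points of $X$ are Zariski dense, the web is also hexagonal in the real sense of
\cite[Definition~6]{webs}.

\end{document}
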